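\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tR}{\widetilde R}
\newcommand{\tC}{\widetilde C}
\newcommand{\YY}{\mathcal Y}
\newcommand{\std}{\mathrm{std}}
\newcommand{\opp}{\mathrm{opp}}

\title{Colored HOMFLY-PT Homology Detects Conway Mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two knots, related by positive mutation, whose reduced
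$\Lambda^k$-colored HOMFLY-PT homologies differ for every $k\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

Conway mutation is a standard test of whether a knot homology sees more than
the polynomial it categorifies. Ozsv\'ath and Szab\'o~\cite{OS} showed that
knot Floer homology separates the Kinoshita--Terasaka knot from the Conway
knot. Wehrli~\cite{Wehrli1} found mutant links with different Khovanov
homology, but his mutation does not preserve components, and for knots the
results on Khovanov homology have gone the other way. Bloom~\cite{Bloom} and
Wehrli~\cite{Wehrli2} proved invariance with $\mathbb Z_2$ coefficients, and
Kotelskiy, Watson and Zibrowius~\cite{KWZ} recently proved it for the reduced
theory over every field. Jaeger~\cite{Jaeger} showed that the HOMFLY-PT
homology of knots is preserved by positive mutation, the kind that respects
orientations. On the level of polynomials, Morton and Cromwell~\cite{MC}
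showed that mutation preserves the HOMFLY-PT polynomial colored by any exterior
power $\Lambda^k$, because $\Lambda^k\otimes\Lambda^k$ is multiplicity free.

The last two results suggest that positive mutation should also preserve
$\Lambda^k$-colored HOMFLY-PT homology. This theory was proposed by Mackaay,
Sto\v{s}i\'c and Vaz~\cite{MSV} and constructed by Webster and
Williamson~\cite{WW}; its finite dimensional reduced version is due to
Wedrich~\cite{Wedrich}. To our knowledge, the behavior of this homology under
mutation of knots has not been determined for any $k\geq2$. We show that
invariance fails for all of these colors at once.

\begin{theorem}\label{main}
There are knots $K$ and $K'$, related by positive mutation, such that for every
$k\geq2$ the reduced $\Lambda^k$-colored HOMFLY-PT homologies of $K$ and $K'$
are not isomorphic as triply graded $\Q$-vector spaces.
\end{theorem}

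The knots are closures of explicit braids on ten strands, given in
Section~\ref{section-knots}. Combining the theorem with the results above and
with Wedrich's large $N$ limit gives the following.

\begin{corollary}\label{cor}
The knots $K$ and $K'$ have isomorphic uncolored HOMFLY-PT homologies and equal
$\Lambda^k$-colored HOMFLY-PT polynomials for all $k$. Nevertheless, for each
$k\geq2$,
\begin{itemize}
\item[(a)] their reduced $\Lambda^k$-colored $\mathfrak{gl}(N)$ homologies are
not isomorphic when $N$ is large, and
\item[(b)] their unreduced $\Lambda^k$-colored HOMFLY-PT homologies are not
isomorphic as graded modules over the ring of symmetric polynomials in $k$
variables.
\end{itemize}
\end{corollary}

For the proof we identify the part of the homology in one Hochschild degree and
one homological degree with the Chow group of a variety of chains of partial
flags. For our knots this variety can be replaced by one defined by a few
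equations in $k\times k$ matrices. One matrix $y$ belongs to the Conway sphere,
and mutation transposes it in the equations that come from one of the two
tangles. For $K$, each tangle confines the image of $y$ to a subspace. For
$K'$, one tangle constrains the image and the other constrains the kernel. In
other words, mutation exchanges the two small resolutions of a determinantal
variety. This has no effect when $k=1$, and we choose the tangles so that it
changes the Chow group when $k\geq2$.

We add some comments on the method and its scope.
\begin{itemize}
\item The description of HOMFLY-PT homology by varieties of flags goes back to
Webster and Williamson~\cite{WW} and to Shende, Treumann and
Zaslow~\cite{STZ}; see also~\cite{CGGS}. Hlavinka~\cite{Hlavinka} has used
Chow groups of ordinary braid varieties, the case $k=1$, to prove vanishing
results for uncolored homology. We prove the colored statement that we need in
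Sections~\ref{section-crossings} and~\ref{section-chow}.
\item The proof is unchanged if the tangles $\theta_2$ and $\theta_3$ below are
replaced by $\theta_a$ and $\theta_b$, where $a,b\geq2$ and $a+b$ is odd.
\item We do not decide whether the total dimensions of the reduced homologies
differ, or whether the unreduced homologies differ once the module structure is
forgotten. Nor do we decide whether colored homology separates the
Kinoshita--Terasaka knot from the Conway knot.
\end{itemize}

\bigskip

Section~\ref{section-definitions} fixes notation and collects the results that
we quote. In Section~\ref{section-knots} we construct the two knots. In
Section~\ref{section-crossings} we show that the negative letters in their
braid words may be made positive without affecting Hochschild degree zero. In
Section~\ref{section-chow} we pass from homology to Chow groups, in
Section~\ref{section-equations} we find the matrix equations, and in
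Section~\ref{section-comparison} we compare the two Chow groups.
Section~\ref{section-proof} assembles the proofs of Theorem~\ref{main} and
Corollary~\ref{cor}.

\section{Definitions}\label{section-definitions}

Suppose that a knot is the closure of the vertical composition of two
$2$-tangles whose ends are all oriented upwards. Rotating one of them by
$180$ degrees about the vertical axis in the plane of the diagram respects the
orientations of its ends. The resulting knot is a \emph{positive mutant} of the
original one.

A \emph{word} on $n$ strands is a word in the \emph{positive letters}
$\sigma_1,\dots,\sigma_{n-1}$ and the \emph{negative letters} $\sigma_i^{-1}$.
We write $\beta^+$ for the word obtained from $\beta$ by making every letter
positive. An \emph{$(m,q)$-word} is a word on $m+q$ strands, which we think of
as the $m$-tangle obtained by closing the last $q$ strands on the right.

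Fix $k\geq1$. For words on $n$ strands let $\tR=\Q[x_1,\dots,x_{nk}]$, and let
$R\subset\tR$ be the ring of invariants of $(S_k)^n$. Thus $R=A^{\otimes n}$,
where $A$ is the ring of symmetric polynomials in $k$ variables. We let $A$ act
on $R$-modules through the first factor. We suppress all shifts of the
$q$-grading, and $\Hom$ means bimodule maps of all degrees. For a simple
reflection $s\in S_{nk}$ put $B_s=\tR\otimes_{\tR^s}\tR$. The Rouquier
complexes are
\[
E_s=\bigl(\tR\to B_s\bigr)\qquad\text{and}\qquad
E_s^{-1}=\bigl(B_s\to\tR\bigr),
\]
with $B_s$ in homological degree $0$. They are mutually inverse and satisfy the
braid relations up to homotopy. We take the positive letter to be the crossing
to which $E_s$ is assigned. In~\cite{HRW} this is the negative crossing; the
choice only decides whether our words describe two given knots or their mirror
images.

The \emph{cable} $\tilde\beta$ is the word on $nk$ strands obtained from
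$\beta$ by replacing each strand by $k$ parallel ones. Each letter
$\sigma_i^{\pm1}$ becomes $k^2$ letters of the same sign, which spell a reduced
word for the permutation $w_i$ exchanging the $i$th and $(i+1)$st blocks. Let
$E(\tilde\beta)$ be the corresponding tensor product of Rouquier complexes.
Let $F(\beta)$ be the Rickard complex of $\beta$ with all strands colored by
$\Lambda^k$, normalized as in~\cite{HRW}. It is a bounded complex of singular
Soergel bimodules over $R$. We will not need its differentials, but only the
following instance of the fork-slide relations; see~\cite{WW}
and~\cite[Section~2]{HRW}.

\begin{theorem}\label{fork}
As complexes of $(\tR,R)$-bimodules, $\tR\otimes_RF(\beta)$ and
$E(\tilde\beta)$ are homotopy equivalent.
\end{theorem}

Colored HOMFLY-PT homology is obtained by applying Hochschild cohomology to the
terms of $F(\beta)$ and then taking homology. In Hochschild degree zero it is
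the homology of
\[
C(\beta)=\Hom(R,F(\beta)),
\]
a bounded complex of free $R$-modules. For the reduced theory~\cite{Wedrich}
one leaves a marked strand open and sets its variables to zero. Closing the
last open strand has no effect in Hochschild degree zero, so in that degree the
reduced theory is the homology of $C(\beta)\otimes_A\Q$. In both cases the
invariant of the closure is obtained by an overall grading shift that depends
only on $k$, the number of strands and the exponent sum. We will study
\[
h_k(\beta)=\dim_\Q H^0\bigl(C(\beta)\otimes_A\Q\bigr),
\]
where all $q$-degrees are counted.

A \emph{flag} is a sequence $0=V_0\subset V_1\subset\dots\subset V_n=\C^{nk}$
with $\dim V_j=jk$. The coordinate flag is $V^\std$. When we mean flags with a
subspace of every dimension, we say \emph{complete flag}.

\begin{definition}
A \emph{chain} for $\beta=\sigma_{i_1}^{\pm1}\cdots\sigma_{i_\ell}^{\pm1}$ is
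a sequence of flags $V^0,\dots,V^\ell$ with $V^{t-1}_j=V^t_j$ for $j\neq i_t$.
It is \emph{transverse} at the $t$th letter if
$V^{t-1}_{i_t}\cap V^t_{i_t}=V^t_{i_t-1}$. It is \emph{closed from $m$} if
$V^0_j=V^\ell_j$ for all $j\geq m$. We denote by $X(\beta)$ the variety of
chains with $V^0=V^\ell=V^\std$ that are transverse at every letter.
\end{definition}

\begin{definition}
An $(m,q)$-word is \emph{admissible} if every chain that is closed from $m$ and
transverse at the positive letters is also transverse at the negative letters.
A word on $n$ strands is \emph{admissible} if it is admissible as a
$(1,n-1)$-word.
\end{definition}

Varieties are reduced schemes of finite type over $\C$. We write $\CH(Y)$ for
the sum of the Chow groups of $Y$ in all dimensions, with rational
coefficients, and $d(Y)$ for its dimension. We use the localization sequence
$\CH(D)\to\CH(Y)\to\CH(Y\setminus D)\to0$ for closed $D\subset Y$, and pullback
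along local complete intersection morphisms~\cite[Sections 1.8 and
6.6]{Fulton}. We also use that pullback to an affine bundle is an
isomorphism~\cite[Theorem 52.13]{EKM}.

\begin{lemma}\label{removal}
Let $Y$ be a variety and $O$ a nonempty open subset of an affine space. Let
$D_1,\dots,D_r\subset Y\times O$ be closed subsets, each of which is carried by
some automorphism of $Y\times O$ to a set $Y\times D$ with $D\subsetneq O$
closed. Then $d\bigl((Y\times O)\setminus\bigcup_iD_i\bigr)=d(Y)$.
\end{lemma}
\begin{proof}
The pullback $\CH(Y)\to\CH(Y\times O)$ is onto by homotopy invariance and
localization, and restriction to $Y\times\{\text{point}\}$ is a left inverse.
So it is an isomorphism, and the same holds with $O\setminus D$ in place of
$O$. Hence the pushforward $\CH(Y\times D)\to\CH(Y\times O)$ is zero. It
follows that the pushforward from each $D_i$, and therefore from their union,
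is zero. Now apply the localization sequence.
\end{proof}

\section{Construction of the knots}\label{section-knots}

We use three operations on words.
\begin{itemize}
\item The \emph{shift} $1\otimes\beta$ of an $(m,q)$-word is the $(m+1,q)$-word
obtained by raising all indices by one.
\item \emph{Closing a strand} means regarding an $(m,q)$-word as an
$(m-1,q+1)$-word.
\item The \emph{composition} of an $(m,p)$-word $\alpha$ and an $(m,q)$-word
$\beta$ is the $(m,p+q)$-word
\[
\alpha*\beta=\alpha\,c\,\beta\,c^{-1},\qquad c=c_1\cdots c_q,\qquad
c_b=\sigma_{m+p+b-1}\sigma_{m+p+b-2}\cdots\sigma_{m+b}.
\]
\end{itemize}
The word $c$ has $pq$ letters and carries the last $q$ strands across the $p$
strands to their left. In $\alpha*\beta$ the closed strands of $\beta$ stay on
one side, above or below, of the closed strands of $\alpha$, so the two
families can be pulled apart. Thus $\alpha*\beta$ represents the vertical
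composition of the two tangles.

Given a $(2,p)$-word $\alpha$, a $(2,q)$-word $\beta$ and $e\geq2$, let
$\kappa_e(\alpha,\beta)$ be the $(2,p+q+1)$-word obtained by closing the third
strand of
\[
\bigl((1\otimes\alpha)*\sigma_1^e\bigr)*(1\otimes\beta),
\]
where $\sigma_1^e$ is regarded as a $(3,0)$-word. Put
\[
\rho=\kappa_3(\sigma_1^2,\sigma_1^3)=\sigma_2^2\sigma_1^3\sigma_2^3
\qquad\text{and}\qquad
\theta_e=\kappa_e(\rho,\rho*\rho).
\]
Then $\rho$ is a $(2,1)$-word and $\theta_e$ is a $(2,4)$-word. Let
$\tau(\theta_e)$ be the result of replacing each $\sigma_i^{\pm1}$ in
$\theta_e$ by $\sigma_{6-i}^{\pm1}$. Our two words on ten strands are
\[
\gamma=\theta_2*\theta_3\qquad\text{and}\qquad
\gamma'=(1\otimes1\otimes1\otimes1\otimes\theta_2)\,\tau(\theta_3),
\]
and $K$ and $K'$ are their closures.

\begin{proposition}\label{knots}
The words $\gamma$ and $\gamma'$ are admissible and have exponent sum $53$.
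Their closures $K$ and $K'$ are knots related by positive mutation.
\end{proposition}

Admissibility rests on the following lemma, which we will use again in
Section~\ref{section-equations}.

\begin{lemma}\label{grid}
Consider a chain for $\alpha*\beta$ that is closed from $m$ and transverse at
the letters of $c$. Then its restrictions to $\alpha$ and to $\beta$ are closed
from $m$. Moreover, the subspaces $V_j$ with $j\geq m$ that occur along
$c^{-1}$ are those that occur along $c$, in reverse order. In particular, the
chain is transverse at the letters of $c^{-1}$.
\end{lemma}
\begin{proof}
The subspaces $V_j$ with $j\geq m$ that occur along $c$ form a grid $G_{a,b}$,
with $0\leq a\leq p$ and $0\leq b\leq q$. It is increasing in both indices, and
$\dim G_{a,b}=(m+a+b)k$. The flag before $c$ consists of the $G_{a,0}$ and the
$G_{p,b}$, and the flag after $c$ consists of the $G_{0,b}$ and the $G_{a,q}$.
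Each letter replaces some $G_{a+1,b}$ by $G_{a,b+1}$. Transversality says that
$G_{a,b}=G_{a+1,b}\cap G_{a,b+1}$, so by downward induction
\[
G_{a,b}=G_{a,q}\cap G_{p,b}.
\]

Reading the part of the chain along $c^{-1}$ backwards, we get a second
increasing grid $G'_{a,b}$ with the same dimensions. The word $\beta$ does not
change $V_j$ for $j\geq m+q$, so $G'_{a,q}=G_{a,q}$. The word $\alpha$ does not
change $V_j$ for $j\geq m+p$, and the chain is closed from $m$, so
$G'_{p,b}=G_{p,b}$. Hence $G'_{a,b}\subset G_{a,q}\cap G_{p,b}=G_{a,b}$, and
the two grids are equal. The equalities $G'_{0,b}=G_{0,b}$ say that the
restriction to $\beta$ is closed from $m$. The equalities $G'_{a,0}=G_{a,0}$
say the same for $\alpha$, since the whole chain is closed from $m$.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{knots})]
The exponent sum is $8$ for $\rho$ and $24+e$ for $\theta_e$, so it is $53$ for
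$\gamma$ and $\gamma'$. The permutation of $\rho$ is a $3$-cycle. So the tangle
$\rho$ has no closed component and exchanges its two strands. The $3$-tangle
from which $\theta_e$ is made therefore has permutation $(2\,3)(1\,2)^e$. It
follows that $\theta_e$ has no closed component, and that it exchanges its two
strands exactly when $e$ is odd. Thus $K$ is a knot. Rotating the tangle
$\theta_3$ about the vertical axis gives the word $\tau(\theta_3)$ with its
first four strands closed on the left. Hence $K'$ is a positive mutant of $K$.

Words without negative letters are admissible. Closing a strand preserves
admissibility, and so does the shift, as one sees by passing to the quotient by
$V_1$. Composition preserves it by Lemma~\ref{grid}. So $\theta_2$, $\theta_3$
and $\gamma$ are admissible. Now take a chain for $\gamma'$ that is closed
from $1$. The first factor of $\gamma'$ changes only $V_5,\dots,V_9$, and the
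second changes only $V_1,\dots,V_5$. The first part of the chain, taken modulo
$V_4$, is therefore a chain for $\theta_2$ that is closed from $2$. The
annihilators in $V_6^*$ of the second part form a chain for $\theta_3$ that is
closed from $2$. Both operations preserve transversality, so $\gamma'$ is
admissible.
\end{proof}

\section{Behavior of the complex under crossing changes}
\label{section-crossings}

Let $B=\tR\otimes_R\tR$. It is a direct summand of a tensor product of
bimodules $B_s$ with $s\in(S_k)^n$. Put
\[
\tC(\beta)=\Hom\bigl(\tR,E(\tilde\beta)\otimes_{\tR}B\bigr).
\]

\begin{proposition}\label{crossing}
If $\beta$ is admissible, then $\tR\otimes_RC(\beta)$ and $\tC(\beta^+)$ are
quasi-isomorphic complexes of $\tR$-modules.
\end{proposition}

For $w\in S_{nk}$, let $E_w$ be the tensor product of the complexes $E_s$ along
a reduced word for $w$. We need a special case of a theorem of Libedinsky and
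Williamson~\cite[Theorem 1.1]{LW}.

\begin{theorem}\label{LW}
If $w\neq1$, then $\Hom(\tR,E_w)$ is acyclic.
\end{theorem}

The identity of $B_s$ defines a chain map $\varphi\colon E_s^{-1}\to E_s$.
After cancelling the two copies of $B_s$, its cone becomes a two-term complex
$\tR\to\tR$.

\begin{lemma}\label{vanishing}
Let $M=M_1\otimes\dots\otimes M_L$, where each $M_t$ is one of $E_{s_t}$,
$E_{s_t}^{-1}$ and $B_{s_t}$. Call a sequence of complete flags
$\Phi^0=\Phi^\std,\Phi^1,\dots,\Phi^L$ \emph{allowed} if $\Phi^{t-1}$ and
$\Phi^t$ differ at most in the subspace indexed by $s_t$, and do differ
whenever $M_t=E_{s_t}$. If no allowed sequence has $\Phi^L=\Phi^\std$, then
$\Hom(\tR,M)$ is acyclic.
\end{lemma}
\begin{proof}
For $I\subset S_{nk}$, let $\langle I\rangle$ be the thick subcategory of the
homotopy category generated by the $E_w$ with $w\in I$ and their grading
shifts. If $ws>w$, then $E_wE_s\simeq E_{ws}$. If $ws<w$, then
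$E_wE_s^{-1}\simeq E_{ws}$. Using the cone of $\varphi$ and the definition of
$E_s$, we see that in both cases $E_wE_s$, $E_wE_s^{-1}$ and $E_wB_s$ lie in
$\langle\{w,ws\}\rangle$.

Flags obey the same rules. Suppose that $\Phi$ has relative position $w$ with
respect to $\Phi^\std$. The flags that differ from $\Phi$ at most in the
subspace indexed by $s$ realize the positions $w$ and $ws$. Those that actually
differ from $\Phi$ realize $ws$ if $ws>w$, and realize both positions if
$ws<w$. By induction on $L$, we get $M\in\langle I\rangle$, where $I$ is the
set of positions of the last flags of allowed sequences. By assumption
$1\notin I$, so Theorem~\ref{LW} applies.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{crossing})]
The ring $\tR$ is a Frobenius extension of $R$, so induction and coinduction
from $R$ to $\tR$ agree. As $\tR$ is also free over $R$, for an $R$-bimodule
$M$ we have natural isomorphisms
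\[
\Hom_{\tR,\tR}(\tR,\tR\otimes_RM\otimes_R\tR)\cong
\Hom_{\tR,R}(\tR,\tR\otimes_RM)\cong\tR\otimes_R\Hom_{R,R}(R,M).
\]
Together with Theorem~\ref{fork}, this gives
$\tR\otimes_RC(\beta)\simeq\tC(\beta)$.

Now change the negative letters of $\tilde\beta$ to positive ones, one at a
time, by means of $\varphi$. Consider one such step, at a letter in the cable
of a negative letter $\sigma_i^{-1}$ of $\beta$. Its cone is built from two
copies of $\Hom(\tR,M\otimes B)$, where $M$ is the complex of the current word
with that letter deleted. Replace $B$ by a product of $B_s$ with $s\in(S_k)^n$
that contains it as a summand. By Lemma~\ref{vanishing}, it is enough to rule
out an allowed sequence for this product that returns to $\Phi^\std$.

Forgetting subspaces whose dimension is not divisible by $k$, such a sequence
would give a chain for $\beta$ that is closed from $1$. Transversality at a
letter $\sigma_j^{\pm1}$ means that the relative position of the complete flags
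before and after its cable lies in $(S_k)^nw_j(S_k)^n$. The shortest element of
this double coset is $w_j$, which has length $k^2$. At each positive letter the
relative position is $w_j$, so the chain is transverse there. At our letter
$\sigma_i^{-1}$ only $k^2-1$ steps are available, so the chain is not
transverse there. This contradicts admissibility.
\end{proof}

\section{Colored homology of admissible words}\label{section-chow}

\begin{theorem}\label{chow}
Let $\beta$ be an admissible word whose closure is a knot. Then
\[
H^0\bigl(C(\beta)\otimes_A\Q\bigr)\cong H^0(C(\beta))\otimes_A\Q\cong
\CH(X(\beta)),
\]
and this space is finite dimensional. In particular,
$h_k(\beta)=d(X(\beta))$.
\end{theorem}

Let $T\subset\GL_{nk}$ be the diagonal torus, so that $\tR=H_T^*(\mathrm{pt})$.
Given simple reflections $s_1,\dots,s_L$, let $\mathcal B$ be the variety of
sequences of complete flags $\Phi^0=\Phi^\std,\Phi^1,\dots,\Phi^{L+1}$ with two
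properties. For $t\leq L$, the flags $\Phi^{t-1}$ and $\Phi^t$ differ at most
in the subspace indexed by $s_t$. The flags $\Phi^L$ and $\Phi^{L+1}$ have the
same subspaces in dimensions divisible by $k$. This Bott--Samelson variety is
smooth and projective, and it has finitely many $T$-fixed points. By the
projective bundle formula,
\[
H_T^*(\mathcal B)=B_{s_1}\otimes\dots\otimes B_{s_L}\otimes B,
\]
where $\tR$ acts on the right by the Chern roots of $\Phi^{L+1}$. The map
$\tR\to B_{s_t}$ in the $t$th factor is, up to a nonzero scalar, pushforward
from the divisor $D_t=\{\Phi^{t-1}=\Phi^t\}$. This divisor is the variety
associated to the sequence with $s_t$ deleted. Let $\mathcal Z\subset\mathcal B$
be the closed subset on which $\Phi^{L+1}=\Phi^\std$, and write $\CH^T$ for
equivariant Chow groups~\cite{EG}.

\begin{lemma}\label{fiber}
Pushforward identifies $\CH^T(\mathcal Z)$ with
$\Hom(\tR,H_T^*(\mathcal B))\subset H_T^*(\mathcal B)$. Moreover,
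$\CH^T(\mathcal Z)\otimes_{\tR}\Q=\CH(\mathcal Z)$, and this space is finite
dimensional.
\end{lemma}
\begin{proof}
Choose a generic one-parameter subgroup of $T$ for which $\Phi^\std$ is the
repelling fixed point of the complete flag variety. Its attracting cells pave
$\mathcal B$ by $T$-stable affine spaces~\cite{BB}. No flag other than
$\Phi^\std$ flows to $\Phi^\std$. So a cell lies in $\mathcal Z$ if its fixed
point does, and is disjoint from $\mathcal Z$ otherwise. Thus $\mathcal Z$ and
its complement are both paved. Their equivariant Borel--Moore homology groups
agree with their equivariant Chow groups and are free over $\tR$, with bases
given by the cell closures. This proves the second statement and gives an exact
sequence
\[
0\to\CH^T(\mathcal Z)\to H_T^*(\mathcal B)\to
H_T^*(\mathcal B\setminus\mathcal Z)\to0 .
\]

The last two modules are free, so by the localization theorem they embed in the
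cohomology of their fixed points. Hence $\CH^T(\mathcal Z)$ consists of the
classes that vanish at every fixed point outside $\mathcal Z$. At a fixed point
with $\Phi^{L+1}=w\Phi^\std$, the left and right actions of $\tR$ differ by
$w$. Since $\tR$ is a domain, the two actions agree on a class exactly when it
vanishes at all fixed points with $w\neq1$. This is the same condition.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{chow})]
Let $s_1,\dots,s_L$ be the letters of the cable of $\beta^+$. The complex
$\tC(\beta^+)$ lies in degrees $\leq0$. By Lemma~\ref{fiber}, applied to
$\mathcal B$ and to each $D_t$, its last differential is the sum of the
pushforwards $\CH^T(\mathcal Z\cap D_t)\to\CH^T(\mathcal Z)$, up to nonzero
scalars. The lemma and the localization sequence give
\[
H^0(\tC(\beta^+))\otimes_{\tR}\Q\cong
\CH\Bigl(\mathcal Z\setminus\bigcup_tD_t\Bigr),
\]
which is finite dimensional.

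Fix a complete flag. The sequences that start there and change at every step
along the cable of $\sigma_i$ are parametrized by the Bruhat cell of $w_i$.
This cell maps isomorphically onto the open cell of the Grassmannian of
$k$-planes in $V_{i+1}/V_{i-1}$, which consists of the transverse choices for
the new subspace $V_i$. So forgetting subspaces is an isomorphism
$\mathcal Z\setminus\bigcup_tD_t\to X(\beta)$.

By Proposition~\ref{crossing} and faithful flatness of $\tR$ over $R$, the
complex $C(\beta)$ has no homology in positive degrees, and
\[
H^0(C(\beta))\otimes_R\Q\cong\CH(X(\beta)).
\]
Since $C(\beta)$ is a bounded complex of free $A$-modules, the vanishing in
positive degrees also gives
$H^0(C(\beta)\otimes_A\Q)\cong H^0(C(\beta))\otimes_A\Q$.

It remains to compare $\otimes_A\Q$ with $\otimes_R\Q$. On a Rouquier complex,
the variables at the two ends of a strand act by homotopic
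maps~\cite{Rasmussen}. The left and right actions of $R$ agree on $B$, and
those of $\tR$ agree on $\Hom(\tR,-)$. Hence two factors of $R=A^{\otimes n}$
act in the same way on the homology of $\tC(\beta^+)$ if they lie in the same
cycle of the permutation of $\beta$. As the closure is a knot, all $n$ factors
act in the same way on $H^0(C(\beta))$, and the two quotients coincide.
\end{proof}

\section{Equations for the two varieties}\label{section-equations}

Consider $k\times k$ matrices $y$ and $z_i,w_i,z'_i,w'_i$ for $i=1,2,3$,
subject to
\begin{equation}\label{common}
z_1+z_2+z_3=0,\qquad z'_1+z'_2+z'_3=0,\qquad w_iz_i=0,\qquad w'_iz'_i=0 .
\end{equation}
Let $\YY$ and $\YY'$ be the varieties defined by \eqref{common} together with
the following equations, where $y^{\mathsf T}$ is the transpose of $y$:
\[
\YY\colon\quad z_1y=0,\ \ z'_1y=0,\qquad\qquad
\YY'\colon\quad z_1y=0,\ \ z'_1y^{\mathsf T}=0 .
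\]

\begin{proposition}\label{equations}
We have $d(X(\gamma))=d(\YY)$ and $d(X(\gamma'))=d(\YY')$.
\end{proposition}

We use a block version of Lusztig's coordinates on the unipotent
group~\cite{Lusztig}. Let $N_n\subset\GL_{nk}$ be the group of lower
unitriangular matrices with $k\times k$ blocks, and view $N_m\subset N_n$ as
the upper left corner. Let $e_i(z)\in N_n$ differ from the identity only by the
block $z$ in position $(i+1,i)$. For an $(m,q)$-word
$\beta=\sigma_{i_1}^{\pm1}\cdots\sigma_{i_\ell}^{\pm1}$, define
\[
Y(\beta)=\bigl\{(a_1,\dots,a_\ell)\in(\GL_k)^\ell :
e_{i_1}(a_1)\cdots e_{i_\ell}(a_\ell)\in N_m\bigr\},
\]
and let $g_\beta\colon Y(\beta)\to N_m$ be the product. Let $X^\circ(\beta)$ be
the subvariety on which the product is $1$.

Let $V^\opp$ be the flag spanned by the coordinate vectors in reverse order.
The flags opposite to $V^\opp$ are the $uV^\std$, for a unique $u\in N_n$. Two
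such flags $uV^\std$ and $u'V^\std$ differ at most in $V_i$ exactly when
$u'=ue_i(a)$ for some $a$, and this step is transverse exactly when $a$ is
invertible. So $Y(\beta)$ parametrizes the chains of flags opposite to $V^\opp$
that start at $V^\std$, are transverse at every letter and are closed from $m$.
In particular, $X^\circ(\beta)$ is an open subset of $X(\beta)$.

\begin{lemma}\label{chart}
For every word $\beta$ we have $d(X(\beta))=d(X^\circ(\beta))$.
\end{lemma}
\begin{proof}
Write $X=X(\beta)$ and $G=\GL_{nk}$. Let $b_i(a)\in G$ be the identity outside
blocks $i$ and $i+1$, where it equals
$\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$. The flags obtained
from $hV^\std$ by a transverse step at $\sigma_i$ are the $hb_i(a)V^\std$, for
a unique matrix $a$. Hence there are morphisms $h_t\colon X\to G$ with
$V^t=h_tV^\std$.

Let $\Omega\subset G$ be the open set of $g$ for which $gV^\opp$ is opposite to
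$V^\std$. Let $\mathcal U\subset X\times G$ be the set of $(x,g)$ for which
$gV^\opp$ is opposite to every flag of $x$. It is defined by the conditions
$h_t(x)^{-1}g\in\Omega$, so $d(\mathcal U)=d(X)$ by Lemma~\ref{removal}. For
$g\in\Omega$ there is a unique block upper unitriangular matrix $u(g)$ with
$gV^\opp=u(g)V^\opp$. The map $(x,g)\mapsto(u(g)^{-1}x,g)$ is an isomorphism
$\mathcal U\to X^\circ(\beta)\times\Omega$. Applying Lemma~\ref{removal} again
gives $d(\mathcal U)=d(X^\circ(\beta))$.
\end{proof}

\begin{lemma}\label{product}
For an $(m,p)$-word $\alpha$ and an $(m,q)$-word $\beta$, there is an
isomorphism $Y(\alpha*\beta)\cong Y(\alpha)\times Y(\beta)\times(\GL_k)^{pq}$
under which $g_{\alpha*\beta}=g_\alpha g_\beta$.
\end{lemma}
\begin{proof}
Take points of $Y(\alpha)$ and $Y(\beta)$ and arbitrary invertible matrices for
the letters of $c$, and let $u$ be the resulting product along $c$. Assign to
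the letters of $c^{-1}$ the negatives of these matrices, in reverse order. The
group $N_m$ commutes with $e_i(a)$ for $i>m$, so the total product is
$g_\alpha ug_\beta u^{-1}=g_\alpha g_\beta$. This defines a closed embedding
into $Y(\alpha*\beta)$. It is onto by Lemma~\ref{grid}, which shows that the
matrices along $\alpha$ and $\beta$ lie in $Y(\alpha)$ and $Y(\beta)$, and that
the flags along $c^{-1}$ are determined by the earlier ones.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{equations})]
For a $(2,q)$-word write $g_\beta=e_1(\zeta_\beta)$. A point of $Y(\sigma_1^e)$
is an $e$-tuple of invertible matrices, and $\zeta$ is their sum. By
Lemma~\ref{product}, $\zeta_{\alpha*\beta}=\zeta_\alpha+\zeta_\beta$. The
matrix $e_2(\zeta_\alpha)e_1(y)e_2(\zeta_\beta)$ has the blocks $y$,
$\zeta_\alpha+\zeta_\beta$ and $\zeta_\alpha y$ in positions $(2,1)$, $(3,2)$
and $(3,1)$. So, up to a factor that is a power of $\GL_k$, the variety
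$Y(\kappa_e(\alpha,\beta))$ is the subvariety of
$Y(\alpha)\times Y(\sigma_1^e)\times Y(\beta)$ on which
\[
\zeta_\alpha+\zeta_\beta=0\qquad\text{and}\qquad\zeta_\alpha y=0 .
\]
Here $y$ is the sum of the $e$ matrices in the middle factor, and
$\zeta_{\kappa_e(\alpha,\beta)}=y$.

All these conditions involve only the sums attached to the powers of
$\sigma_1$ used in the construction. For $\rho$, the three sums are $w$, $z$
and $-w$, they satisfy $wz=0$, and $\zeta_\rho=z$. For $\theta_e$ we obtain
three such pairs $(z_i,w_i)$ and a matrix $y=\zeta_{\theta_e}$, with
\[
w_iz_i=0,\qquad z_1+z_2+z_3=0,\qquad z_1y=0 .
\]
We use unprimed letters for $\theta_2$ and primed letters for $\theta_3$. Then
$X^\circ(\gamma)$ is given by $y'=-y$, which leads to the equations of $\YY$.

For $\gamma'$, the products along its two factors are supported in blocks
$5,\dots,10$ and in blocks $1,\dots,6$. Their product is $1$ exactly when they
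have the form $e_5(y)$ and $e_5(-y)$. Taking the inverse transpose and
reversing the order of the blocks is an automorphism of $N_6$ that sends
$e_i(a)$ to $e_{6-i}(-a^{\mathsf T})$. Under it, the second factor becomes a
point of $Y(\theta_3)$ with $y'=y^{\mathsf T}$. This leads to the equations of
$\YY'$.

Up to powers of $\GL_k$, we have shown that $X^\circ(\gamma)$ is obtained from
$\YY$, and $X^\circ(\gamma')$ from $\YY'$, by choosing a decomposition of each
of the sums into $e$ invertible matrices, for the relevant $e\geq2$. A
decomposition of $v$ is a tuple $(a_1,\dots,a_{e-1})$ that avoids the loci
$\det a_j=0$ and $\det(v-\sum_ja_j)=0$. The automorphism that replaces $a_1$ by
$v-\sum_ja_j$ carries the last locus to $\det a_1=0$. So Lemma~\ref{removal}
gives $d(X^\circ(\gamma))=d(\YY)$ and $d(X^\circ(\gamma'))=d(\YY')$, and
Lemma~\ref{chart} finishes the proof.
\end{proof}

\section{Comparison of the Chow groups}\label{section-comparison}

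\begin{theorem}\label{comparison}
If $k\geq2$, then $d(\YY)>d(\YY')$.
\end{theorem}

For $r=(r_1,r_2,r_3)$, let $U_r$ be the variety of triples $(z_1,z_2,z_3)$ with
sum zero and $\rk z_i=r_i$. Below, $Z$ runs over the finitely many products
$U_r\times U_{r'}$, with coordinates $z_i$ and $z'_i$. Let $Z_j\subset Z$ be
the locally closed subset on which $\ker z_1\cap\ker z'_1$ has codimension $j$
in $\C^k$.

\begin{lemma}\label{bounds}
We have $d(\YY')\leq\sum_Zd(Z)$ and $d(\YY)\geq\sum_Z\sum_jd(Z_j)$.
\end{lemma}
\begin{proof}
Stratify $\YY'$ by the ranks of the $z_i$ and $z'_i$. Over a point of $Z$, the
matrices $w_i$ and $w'_i$ are arbitrary maps from the cokernels of $z_i$ and
$z'_i$ to $\C^k$. The matrix $y$ is an arbitrary map from the cokernel of
$(z'_1)^{\mathsf T}$ to $\ker z_1$. So each stratum is a vector bundle over its
base $Z$, and the first inequality follows by localization.

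On $\YY$ we have
\[
\rk w_i+\rk z_i\leq k,\qquad\rk w'_i+\rk z'_i\leq k,\qquad
\rk y+\rk\begin{pmatrix}z_1\\z'_1\end{pmatrix}\leq k .
\]
Rank is lower semicontinuous. Hence the subset $\YY^*$ on which all seven
inequalities are equalities is open, and on it all of these ranks are locally
constant. So $\YY^*$ is a disjoint union of open and closed pieces $P$, one
over each $Z_j$, and each $P$ is an open subset of a vector bundle over $Z_j$.
Since $d(\YY)\geq d(\YY^*)=\sum_Pd(P)$, it suffices to show that the pullback
$\CH(Z_j)\to\CH(P)$ is injective.

We use a form of Jouanolou's trick. Let $\widehat Z_j\to Z_j$ be the affine
bundle of choices of complements in $\C^k$ to the seven subspaces $\im z_i$,
$\im z'_i$ and $\ker z_1\cap\ker z'_1$. Given such complements, let $w_i$ and
$w'_i$ be the projections with kernels $\im z_i$ and $\im z'_i$, and let $y$ be
the projection onto $\ker z_1\cap\ker z'_1$. This defines a morphism
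$\widehat Z_j\to P$ over $Z_j$. Both sides are smooth over $Z_j$, so it is a
local complete intersection morphism. The composite of pullbacks
$\CH(Z_j)\to\CH(P)\to\CH(\widehat Z_j)$ is an isomorphism, so the first of them
is injective.
\end{proof}

By localization, $d(Z)\leq\sum_jd(Z_j)$ for every $Z$. We will show that this
inequality is strict for one of them.

\begin{lemma}\label{kernel}
Let $k\geq2$, $U=U_{(1,1,1)}$ and $Z=U\times U$. Then the pushforward from the
closed stratum, $\CH(Z_1)\to\CH(Z)$, is not injective.
\end{lemma}
\begin{proof}
If two matrices of rank one have a sum of rank one, then they have the same
image or the same kernel. So $U=U^+\cup U^-$, where $\im z_1=\im z_2$ on $U^+$
and $\ker z_1=\ker z_2$ on $U^-$. The set $U^+$ is open in a vector bundle of
rank $2k$ over the projective space of possible images. It is therefore smooth
and irreducible of dimension $3k-1$. The intersection $D=U^+\cap U^-$, on which
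$z_2$ is a multiple of $z_1$, is irreducible of dimension $2k$. Transposition
is an involution of $U$ that exchanges $U^+$ and $U^-$ and preserves $D$.

Let $\PP$ be the projective space of hyperplanes in $\C^k$, and let
$\pi\colon U\to\PP$ send a point to $\ker z_1$. Right multiplication by $\GL_k$
shows that $\pi$ is a locally trivial fibration on each of $U^+$, $U^-$ and
$U^+\setminus D$. Let $\lambda$ be the line bundle
$\im z_1\cong\C^k/\ker z_1$. Its first Chern class $x$ is the pullback of the
hyperplane class of $\PP$. Transposition replaces $\lambda$ by its dual, and so
replaces $x$ by $-x$.

On $U^+\setminus D$, the map $(z_1,z_2)\colon\C^k\to\lambda\oplus\lambda$ is
onto. Its kernel has rank $k-2$ and total Chern class $(1+x)^{-2}$. The term of
degree $k-1$ must vanish, so $kx^{k-1}=0$ on $U^+\setminus D$. By localization,
$x^{k-1}[U^+]=a[D]$ for some $a\in\Q$. Transposing, we find that
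$x^{k-1}[U^-]=(-1)^{k-1}a[D]$. Put $\epsilon_+=1$ and $\epsilon_-=(-1)^k$. Then
\begin{equation}\label{killed}
\xi=\epsilon_+[U^+]+\epsilon_-[U^-]\in\CH(U)\qquad\text{satisfies}\qquad
x^{k-1}\xi=0 .
\end{equation}

The closed stratum is $Z_1=U\times_\PP U$. On it consider the class
\[
\eta=x^{k-2}\sum_{\mu,\nu\in\{+,-\}}\epsilon_\mu\epsilon_\nu\,
[U^\mu\times_\PP U^\nu].
\]
The diagonal of $\PP\times\PP$ has class $\sum_{i=0}^{k-1}x^i\times x^{k-1-i}$,
and $U^\mu\times U^\nu\to\PP\times\PP$ is flat. So the pushforward of $\eta$ to
$Z$ is
\[
\sum_{i=0}^{k-1}\bigl(x^{k-2+i}\xi\bigr)\times\bigl(x^{k-1-i}\xi\bigr).
\]
By \eqref{killed}, the second factor vanishes for $i=0$ and the first vanishes
for $i\geq1$. Thus the pushforward is zero.

It remains to see that $\eta\neq0$. On the smooth open subset
$O=(U^+\setminus D)\times_\PP(U^+\setminus D)$ of $Z_1$, it restricts to
$x^{k-2}[O]$. Let $J$ be the variety of idempotents of rank one acting on
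$\C^{k-1}$. Taking the image makes $J$ an affine bundle over $\PP^{k-2}$. Let
$\iota\colon\C^{k-1}\to\C^k$ be an inclusion, and let
$p_1,p_2\colon\C^k\to\C^{k-1}$ delete the last and the first coordinate,
respectively. For $f\in J$ put $z_1=\iota fp_1$ and $z_2=\iota fp_2$. These
matrices have the same image. They are not proportional, because the covectors
$(\phi,0)$ and $(0,\phi)$ are independent for every nonzero $\phi$. This
defines a morphism $J\to U^+\setminus D$, and hence a diagonal morphism
$J\to O$. Under it $\lambda$ pulls back to the tautological line bundle of
$\PP^{k-2}$. So $x^{k-2}[O]$ pulls back, up to sign, to the class of a point in
$\CH(\PP^{k-2})\cong\CH(J)$, which is nonzero.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{comparison})]
The number $d(\YY)$ is finite by Theorem~\ref{chow} and
Propositions~\ref{knots} and~\ref{equations}. By Lemma~\ref{bounds}, so are all
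the numbers $d(Z_j)$. For $Z=U\times U$ the strata are the closed set $Z_1$ and
its complement $Z_2$. Lemma~\ref{kernel} and the localization sequence give
$d(Z)<d(Z_1)+d(Z_2)$. Therefore
\[
d(\YY')\leq\sum_Zd(Z)<\sum_Z\sum_jd(Z_j)\leq d(\YY).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{section-proof}

By Proposition~\ref{knots}, the closures $K$ and $K'$ of $\gamma$ and $\gamma'$
are knots related by positive mutation, and both words are admissible. Let
$k\geq2$. Theorem~\ref{chow}, Proposition~\ref{equations} and
Theorem~\ref{comparison} give
\[
h_k(\gamma)=d(X(\gamma))=d(\YY)>d(\YY')=d(X(\gamma'))=h_k(\gamma').
\]
The two words have the same number of strands and the same exponent sum, so the
same overall grading shift applies to both. Thus $h_k(\gamma)$ and
$h_k(\gamma')$ are the dimensions of the reduced $\Lambda^k$-colored homologies
of $K$ and $K'$ in the same Hochschild degree and the same homological degree.
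This proves Theorem~\ref{main}. \qed

\begin{proof}[Proof (of Corollary~\ref{cor})]
Knots related by positive mutation have isomorphic HOMFLY-PT
homologies~\cite[Corollary 1.2]{Jaeger} and equal $\Lambda^k$-colored
HOMFLY-PT polynomials~\cite{MC}.

By~\cite[Theorem 2]{Wedrich}, for large $N$ the reduced colored
$\mathfrak{gl}(N)$ homology of a knot is obtained from its reduced colored
HOMFLY-PT homology by collapsing the three gradings along
$(i,j,h)\mapsto(i+2Nj,\,h-j)$. For large $N$ this map is injective on the
finite set of degrees in which the homology of $K$ or $K'$ is nonzero. So (a)
follows from Theorem~\ref{main}.

An isomorphism as in (b) would restrict to an isomorphism of $A$-modules
$H^0(C(\gamma))\cong H^0(C(\gamma'))$. By Theorem~\ref{chow}, tensoring with
$\Q$ over $A$ would then give $h_k(\gamma)=h_k(\gamma')$, which we have shown
to be false.
\end{proof}

\end{document}
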